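\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\lsd}{\mu_{\rm LSD}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Free subordination determines the limiting eigenvectors of every
strongly free additive or multiplicative deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

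\begin{abstract}
We study how the eigenvectors of $A_N+X_N$ and of $A_N^{1/2}X_NA_N^{1/2}$
project onto those of $A_N$ and $X_N$, under a one-sided form of strong
asymptotic freeness which tolerates spikes. A deterministic argument shows that
the subordination functions give the answer for each individual eigenvector,
whether it belongs to an outlier, to an edge or to the bulk. The limiting
spectra and the number of spikes are arbitrary. This proves, for all such
models, a conjecture of Capitaine.
\end{abstract}

\section{Introduction}

A large enough perturbation of a random matrix pulls eigenvalues out of the
bulk. This phase transition was found by J.~Baik, G.~Ben~Arous and
S.~P\'ech\'e \cite{BBP} for sample covariance matrices, and by S.~P\'ech\'e
\cite{Pe} for deformed Wigner matrices. It was extended in \cite{BY,CDFF} to
perturbations $A_N$ having a general limiting spectral distribution $\nu$ and a
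fixed number of spikes outside the support of $\nu$. The first results on the
corresponding eigenvectors \cite{Pau,BGN} concern perturbations of finite rank.

M.~Capitaine \cite[Theorem 4.2]{Cap} treated the eigenvectors for general
$\nu$, when the noise $X_N$ is a Wigner or a sample covariance matrix built
from a law satisfying a Poincar\'e inequality. Let $\omega_1$ be the relevant
subordination function, and let $\theta=\omega_1(\rho)$ be a spike generating
an outlier $\rho$. She proved that the squared norm of the projection of a unit
outlier eigenvector onto $\ker(\theta-A_N)$ tends to $1/\omega_1'(\rho)$ in the
additive case, and to $\theta/(\rho\,\omega_1'(\rho))$ in the multiplicative
case. She conjectured that the same formulas, for the outliers and for their
eigenvectors, hold in other deformed models.

The conjecture has since been checked model by model. The closest result to
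ours is that of S.~Belinschi, H.~Bercovici, M.~Capitaine and M.~F\'evrier
\cite{BBCF}, who prove it when $X_N$ is unitarily invariant and both matrices
have a fixed number of spikes; see \cite{BBC} for polynomial models. Under
regularity assumptions, local laws provide rates \cite{BKYY,KY,DJ}. When $\nu$
is a point mass, the rank of the perturbation has been allowed to grow
\cite{Hu,Shm} and the noise to be inhomogeneous \cite{BCSvH,GHLZ}. Inside the
support, P.~Biane \cite{Bi03} observed that subordination gives the overlaps
averaged over many eigenvectors (see also \cite{LP,AB}). Individual
eigenvectors of deformed Wigner matrices are studied in the bulk in
\cite{CEHK}, and at an edge where $\nu$ is thin in \cite{LS}. These proofs rely
on the independence of the entries or on the invariance of the law.

We show that no randomness is needed. It is enough that the norms of
polynomials in $A_N$ and $X_N$ be asymptotically bounded by those of a free
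model (Assumption F). Under this assumption we obtain the following.
\begin{itemize}
\item The conjecture holds, with any number of spikes in both matrices. We find
the location of the outliers, their exact number and their eigenvectors
(Theorem \ref{outliers}). Asymptotic freeness alone would not be sufficient
(Remark \ref{weak}).
\item The eigenvalue need not separate from the bulk. For every eigenvector,
even an approximate one, we describe the whole limiting distribution of its
mass over the spectrum of $A_N$ (Theorem \ref{main}). Critical spikes, edges
and cusps are covered, with no regularity assumption.
\item The results apply to unitarily or orthogonally invariant noise with
arbitrary spectrum, and to sparse and band models. For the two models of
\cite{Cap} they hold under a weak fourth moment condition. In the Wigner case
this condition is also necessary for the statement on all eigenvectors
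(Corollary \ref{classical}).
\end{itemize}
We give no rate of convergence in $N$. Where they apply, the local laws quoted
above remain more precise in this respect.

The proof passes to the limit in the vector state of an eigenvector, and then
classifies the resulting eigenstates. W.~Paschke \cite{Pas} raised such a
classification problem in the reduced $C^*$-algebra of a free group, and proved
uniqueness for the sum of the $n$ generators at the eigenvalue $\sqrt n$.
Strong convergence was used by C.~Bordenave, C.~Letrouit and M.~Sabri
\cite{BLS} to prove quantum ergodicity and mixing on Schreier graphs; these are
statements on averages over eigenvectors. We borrow three classical ideas: the
splitting of a free product according to the first letter of a word
\cite{Po,Av}, the description of subordination functions as Denjoy--Wolff
points \cite{BB,BBH}, and Haagerup's factorization of the resolvent \cite{Ha}.
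The new ingredient is that an eigenvector provides a Lyapunov function for the
Denjoy--Wolff iteration (Section \ref{lyapsec}).

Section 2 presents the models, and Section 3 the facts on free convolution
needed to state our results in Section 4. In Section 5 these results are
reduced to a proposition on operators, which is proved in Section 6 for both
deformations at once. Section 7 treats the particular ensembles. The Appendix
states the external tools.

\section{Models and notations}

Let $A_N$ (the perturbation), $X_N$ (the noise) and $B_N$ (an observable, which
may be taken to be zero) be $N\times N$ Hermitian matrices with norms bounded
by a constant $L$. We assume that the empirical spectral measures of $A_N$ and
$X_N$ converge weakly to $\nu$ and $\mu$. We consider
$$M_N=A_N+X_N\qquad\text{or}\qquad M_N=A_N^{1/2}X_NA_N^{1/2}.$$
{\bf In the multiplicative case, we assume $A_N,X_N\ge0$ and
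$\nu,\mu\ne\delta_0$.} All polynomials are noncommutative, and
$\tr=\frac1N\Tr$.

\begin{definition}
Let $\varphi$ be a linear form on polynomials in two variables. Self-adjoint
elements $a,b,x$ of a unital $C^*$-algebra are in \emph{free position} with
respect to $(\varphi,\mu)$ if the algebra contains orthogonal projections $P$
and $Q=1-P$ such that, for all $p$ and $k$,
\begin{equation}\label{PQ}
Q\,p(a,b)\,Q=\varphi(p)\,Q,\qquad Px^kP=\Big(\int t^k\,d\mu(t)\Big)P .
\end{equation}
\end{definition}

\noindent{\bf Assumption F.} Every subsequence has a further subsequence along
which $\varphi(p)=\lim\tr p(A_N,B_N)$ exists for all $p$, and
\begin{equation}\label{F}
\limsup\|p(A_N,B_N,X_N)\|\le\|p(a,b,x)\|\quad\text{for all }p,
\end{equation}
for some $a,b,x$ in free position with respect to $(\varphi,\mu)$. In the
multiplicative case we ask that $a,x\ge0$.
\medskip

The spectra of $a$ and $x$ may be larger than the supports of $\nu$ and $\mu$.
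This is how spikes are allowed. The next proposition is proved in Section 7.

\begin{proposition}\label{models}
Assumption F holds in the following case.
\begin{itemize}
\item[(1)] $(A_N,B_N)$ and $X_N$ are strongly asymptotically free. This means
that traces and norms of polynomials converge to those of a triple $(a,b,x)$ in
a $C^*$-algebra with a faithful trace, with $x$ free from $\{a,b\}$.
\end{itemize}
It holds almost surely, for deterministic $A_N$ and $B_N$, in the following
cases, real or complex.
\begin{itemize}
\item[(2)] The entries of $X_N$ on and above the diagonal are independent,
centered and bounded by $o((\log N)^{-2})$. For some $\sigma>0$, their
variances $s_{ik}$ satisfy
$\max_i|\sum_ks_{ik}S_{kk}-\sigma^2\tr S|\to0$ for each fixed polynomial
$S=p(A_N,B_N)$.
\item[(3)] $X_N=W_N/\sqrt N$, where the entries of the Hermitian matrix $W_N$
above the diagonal are independent copies of a centered variable $W$ of
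variance $\sigma^2>0$,
\begin{equation}\label{tail}
\lim_{t\to\infty}t^4\,\mathbb P(|W|>t)=0,
\end{equation}
and $\max_{i,j}|(W_N)_{ij}|=o(\sqrt N)$ almost surely.
\item[(4)] $X_N=W_NW_N^*/n$, where $N/n\to c>0$, the entries of the $N\times n$
matrix $W_N$ are independent copies of a centered variable $W$ of variance $1$,
and the last two conditions of (3) hold.
\item[(5)] $X_N=U_N\Lambda_NU_N^*$, with $\Lambda_N$ deterministic and $U_N$
Haar distributed on the unitary group, or on the orthogonal group if
$\Lambda_N$ is real.
\end{itemize}
\end{proposition}

As is classical, $\mu$ is the semicircular law in (2) and (3), and the
Marchenko--Pastur law in (4). The condition on the largest entry holds when the
entries have bounded moments of all orders, as in \cite{Cap}. It also holds for
the corners of an infinite i.i.d.\ array with four moments. Case (1) contains
independent random regular graphs in the permutation model, restricted to the
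vectors of zero sum \cite{BC}. Case (2) contains sparse Wigner matrices with
bounded entries and mean degree $\gg(\log N)^4$. It also contains periodic band
matrices of that width, when $A_N$ and $B_N$ are circulant.

We use the following notations.
\begin{itemize}
\item[-] $\C^+$ is the upper half-plane and $\hat\R=\R\cup\{\infty\}$. Inner
products are linear in the first variable.
\item[-] $\varrho(h,\xi)$ is the spectral measure of a self-adjoint operator
$h$ at a vector $\xi$. Thus
$\varrho(A_N,\xi)=\sum_t\|P_{\ker(t-A_N)}\xi\|^2\delta_t$.
\item[-] $\Sigma_A$ is the set of limits, along subsequences, of eigenvalues of
$A_N$. The sets $\Sigma_X$ and $\Sigma_M$ are defined likewise.
\item[-] $g_\nu(\zeta)=\int\frac{d\nu(t)}{\zeta-t}$,
$\ \Phi_\nu(\zeta)=\zeta-\frac1{g_\nu(\zeta)}$ and
$I_\nu(\zeta)=\int\frac{d\nu(t)}{|\zeta-t|^2}\in(0,\infty]$.
\item[-] A real number $\theta$, nonnegative in the multiplicative case, is
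\emph{thin} for $\nu$ if $I_\nu(\theta)<\infty$. The {\bf spikes} of $A_N$ are
the points of $\Sigma_A$ which are thin for $\nu$. Their set $\Theta_A$
contains $\Sigma_A\setminus\supp\nu$. The set $\Theta_X$ is defined likewise.
\item[-] For $C^*$-algebras $\mathcal A_N$, we write $[\mathcal A_N]$ for the
$C^*$-algebra of bounded sequences modulo null sequences. The class of $(h_N)$
has norm $\limsup\|h_N\|$. If the $h_N$ are self-adjoint, its spectrum is the
set of limit points of their spectra.
\end{itemize}

\section{Free convolution}

\subsection{Subordination property}

The first column of the following table gives a common notation for the two
models.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
&additive&multiplicative\\ \hline
$\lsd$&$\mu\boxplus\nu$&$\mu\boxtimes\nu$\\ \hline
$T_z(\zeta)$&$z-\zeta$&$z/\zeta$\\ \hline
$w_z(t)$&$1$&$t/z$\\ \hline
$\II$&$\R$&$(0,\infty)$\\ \hline
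\end{tabular}
\end{center}
If $\supp\nu$ and $\supp\mu$ both consist of exactly two points, at most one
$\lambda$ is such that $T_\lambda$ exchanges them. {\bf We remove this value
from $\II$.} The example of Section 4 shows that this is necessary.

\begin{proposition}[\cite{Vo,Bi98,BB}]
There are analytic maps $\omega_1,\omega_2:\C^+\to\C^+$, with
$\omega_j(i\eta)\to\infty$ as $\eta\to+\infty$, such that
\begin{gather}
\omega_2(z)=T_z\Phi_\nu(\omega_1(z)),\qquad
\omega_1(z)=T_z\Phi_\mu(\omega_2(z)),\label{sub}\\
\int\frac{w_1(t)}{z-t}\,d\lsd(t)=\int\frac{w_1(t)}{\omega_1(z)-t}\,d\nu(t)
=\int\frac{w_1(t)}{\omega_2(z)-t}\,d\mu(t).\label{sub2}
\end{gather}
\end{proposition}

In the notation of \cite{Cap}, $\omega_1(z)$ is $F^{(a)}(z)$ or
$1/F^{(m)}(1/z)$.

\subsection{Boundary values}

Fix $\lambda\in\II$. We have
$\Im\Phi_\nu(\zeta)=\Im\zeta\,(1-I_\nu(\zeta)/|g_\nu(\zeta)|^2)$. Hence, if
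neither measure is a point mass, $f_1=T_\lambda\Phi_\nu$ and
$f_2=T_\lambda\Phi_\mu$ map $\C^+$ into itself.

\begin{lemma}\label{boundary}
Assume that neither measure is a point mass. Then $\omega_1$ and $\omega_2$
extend continuously to $\C^+\cup\II$, with values in $\C^+\cup\hat\R$. Their
values at $\lambda$ satisfy one of the following.
\begin{itemize}
\item[(B)] Both lie in $\C^+$, $f_1(\omega_1)=\omega_2$,
$f_2(\omega_2)=\omega_1$ and $f_1'(\omega_1)f_2'(\omega_2)\neq1$.
\item[(R)] Both lie in $\hat\R$, and they are the limits of the iterates of
$f_2\circ f_1$ and $f_1\circ f_2$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
We follow \cite[Section 3]{BBH}. For $z\in\C^+$, the map
$T_z\Phi_\mu T_z\Phi_\nu$ fixes $\omega_1(z)$. In the additive case it is a
self-map of $\C^+$. In the multiplicative case, $\Phi_\nu(\zeta)$ and
$\Phi_\nu(\zeta)/\zeta$ have negative imaginary parts on $\C^+$, and likewise
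for $\mu$. So it is a self-map of the sector $\{\arg z<\arg\zeta<\pi\}$, which
contains $\omega_1(z)$. We identify this sector with $\C^+$ by a power map,
which tends to the identity as $z\to\lambda$.

In both cases the self-maps converge to $f_2\circ f_1$ as $z\to\lambda$. If this
limit were the identity, $\Phi_\nu$ and $\Phi_\mu$ would be M\"obius maps by
Schwarz's lemma. Their pairs of fixed points would be the supports of $\nu$ and
$\mu$, and $T_\lambda$ would exchange them, which was excluded. By Theorem
\ref{DW}, $\omega_1(z)$ therefore tends to the Denjoy--Wolff point of
$f_2\circ f_1$, and $\omega_2(z)$ to that of $f_1\circ f_2$. If one of these
maps has a fixed point in $\C^+$, so has the other, and (B) follows from
Schwarz's lemma. Otherwise (R) holds.
\end{proof}

If $\nu=\delta_{t_0}$, then $\omega_2(z)=T_z(t_0)$. We define
$\omega_1(\lambda)$ as $\lim_{\eta\downarrow0}\omega_1(\lambda+i\eta)$ if this
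limit exists on the Riemann sphere, and as $t_0$ otherwise. By \eqref{sub} and
dominated convergence, the values at $\lambda$ satisfy
\begin{equation}\label{dirac}
\omega_1=T_\lambda\Phi_\mu(\omega_2)\in\hat\R\ \text{ if }I_\mu(\omega_2)<\infty,
\qquad \omega_1=t_0\ \text{ if }\mu(\{\omega_2\})>0 .
\end{equation}
We proceed symmetrically if $\mu$ is a point mass.

If $\omega_1(\lambda)$ is thin for $\nu$, we set
\begin{equation}\label{tau}
\gamma_1(\lambda)=\lim_{\eta\downarrow0}
\frac{i\eta}{\omega_1(\lambda+i\eta)-\omega_1(\lambda)},\qquad
\tau_1(\lambda)=w_\lambda(\omega_1(\lambda))\,\gamma_1(\lambda).
\end{equation}
The limit exists in $[0,\infty)$, since it is the mass at $\lambda$ of the
Nevanlinna measure of $-1/(\omega_1-\omega_1(\lambda))$. If $\omega_1(\lambda)$
is not thin, we set $\gamma_1=\tau_1=0$. We define $\gamma_2$ and $\tau_2$ in
the same way from $\omega_2$ and $\mu$.

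\subsection{The complement of the support}

\begin{lemma}\label{gap}
Let $\rho\in\II\setminus\supp\lsd$. Then $\omega_1$ and $\omega_2$ extend
meromorphically near $\rho$. If $\omega_j(\rho)$ is thin, then
$\gamma_j(\rho)=1/\omega_j'(\rho)>0$, and this happens for at least one $j$.
\end{lemma}

\begin{proof}
The $\omega_j$ are continuous up to the real axis near $\rho$, by Lemma
\ref{boundary} or, for a point mass, by \eqref{sub}. The imaginary part of
\eqref{sub2} gives
\begin{equation}\label{imag}
\Im\omega_1(\rho+i\eta)\int\frac{w_1(t)\,d\nu(t)}{|\omega_1(\rho+i\eta)-t|^2}
=O(\eta).
\end{equation}
So $\omega_1(\rho)\in\hat\R$, and the same holds at nearby real points. The
reflection principle gives the extension. If $\theta=\omega_1(\rho)$ is finite,
then $\omega_1'(\rho)>0$ because $\omega_1$ preserves $\C^+$. Then \eqref{imag}
and Fatou's lemma give $\int w_1(t)(\theta-t)^{-2}d\nu<\infty$. Hence $\theta$ is
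thin if it is finite in the additive case, and if it lies in $(0,\infty)$ in
the multiplicative case. The same is true of $\omega_2(\rho)$.

In the additive case, $\theta=\infty$ implies
$\omega_2(\rho)=\rho-\int t\,d\nu$, and we are done. In the multiplicative
case, $\theta\in(-\infty,0)\cup\{\infty\}$ implies
$\Phi_\nu(\theta)\in(0,\infty)$, hence $\omega_2(\rho)\in(0,\infty)$. By
symmetry, only the case $\omega_1(\rho)=\omega_2(\rho)=0$ remains. Both
functions would then be negative just to the left of $\rho$, which we have just
seen to be impossible.
\end{proof}

\section{Main results}

Fix $\lambda\in\II$. We write $w,\omega_j,\gamma_j,\tau_j$ for the objects
attached to $\lambda$. For $\omega\in\C^+\cup\hat\R$, define the finite measure
$$\nu_{[\omega]}(dt)=\begin{cases}
|\omega-t|^{-2}\,\nu(dt)&\text{if }\omega\ne\infty\text{ and }I_\nu(\omega)<\infty,\\
\delta_\omega(dt)&\text{if }\omega\ne\infty\text{ and }I_\nu(\omega)=\infty,\\
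\nu(dt)&\text{if }\omega=\infty .
\end{cases}$$
Let $\nu_\omega$ be the probability measure proportional to $w\,\nu_{[\omega]}$
(or $\delta_0$ if this product vanishes). We define $\mu_{[\omega]}$ and
$\mu_\omega$ likewise.

A \emph{$\lambda$-quasimode} is a sequence of unit vectors $\xi_N$, possibly
defined only along a subsequence, such that $\|(M_N-\lambda)\xi_N\|\to0$. Unit
eigenvectors whose eigenvalues tend to $\lambda$ form a quasimode. We put
$\xi_N'=\xi_N$ in the additive case. In the multiplicative case we put
$\xi_N'=\lambda^{-1/2}X_N^{1/2}A_N^{1/2}\xi_N$, which is the corresponding
approximate eigenvector of $X_N^{1/2}A_NX_N^{1/2}$.

\begin{theorem}\label{main}
Suppose that Assumption F holds. Let $\lambda\in\II$ and let $(\xi_N)$ be a
$\lambda$-quasimode.
\begin{itemize}
\item[(i)] Every weak limit point of
$\big(\varrho(A_N,\xi_N),\varrho(X_N,\xi_N')\big)$ is of the form
$$\Big((1-s\tau_1)\,\nu_{\omega_1}+s\tau_1\,\delta_{\omega_1},\ \
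(1-s'\tau_2)\,\mu_{\omega_2}+s'\tau_2\,\delta_{\omega_2}\Big),$$
with $s\in[0,1]$ and $s'=1-s$.
\item[(ii)] If $\omega_2\notin\Theta_X$, one can take $s=1$. In particular,
$$\varrho(A_N,\xi_N)\longrightarrow
K_\lambda:=(1-\tau_1)\,\nu_{\omega_1}+\tau_1\,\delta_{\omega_1}.$$
If $\omega_1\notin\Theta_A$, one can take $s=0$.
\item[(iii)] Suppose that $\omega_1\notin\Sigma_A$. Put
$\psi(t)=w(t)|\omega_1-t|^{-2}$, or $\psi=w$ if $\omega_1=\infty$, and
$\beta_N=\Tr(B_N\psi(A_N))/\Tr\psi(A_N)$. Then
$\langle B_N\xi_N,\xi_N\rangle-\beta_N\to0$. In case (B) there is moreover a
constant $C$ such that, for $0<\delta\le1$, the spectral projection
$\Pi_{N,\delta}$ of $M_N$ on $[\lambda-\delta,\lambda+\delta]$ satisfies
$$\limsup_N\|\Pi_{N,\delta}(B_N-\beta_N)\Pi_{N,\delta}\|\le C\sqrt\delta .$$
\end{itemize}
\end{theorem}

The next theorem is the conjecture of \cite{Cap}. The multiplicities in it may
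grow with $N$, and nothing is assumed about the other spikes.

\begin{theorem}\label{outliers}
Suppose that Assumption F holds, and let $\rho\in\II\setminus\supp\lsd$.
\begin{itemize}
\item[(i)] $\rho\in\Sigma_M$ if and only if $\omega_1(\rho)\in\Theta_A$ or
$\omega_2(\rho)\in\Theta_X$.
\end{itemize}
Assume further that $\omega_1(\rho)$ is not an accumulation point of
$\Sigma_A$, nor $\omega_2(\rho)$ of $\Sigma_X$. Fix a small $\epsilon>0$, and let
$\Pi_N$ be the spectral projection of $M_N$ on $[\rho-\epsilon,\rho+\epsilon]$.
Let $E_{1,N}$ be that of $A_N$ on
$[\omega_1(\rho)-\epsilon,\omega_1(\rho)+\epsilon]$ if
$\omega_1(\rho)\in\Theta_A$, and $0$ otherwise. Define $E_{2,N}$ likewise from
$X_N$.
\begin{itemize}
\item[(ii)] For all large $N$,
$\operatorname{rank}\Pi_N=\operatorname{rank}E_{1,N}+\operatorname{rank}E_{2,N}$.
\item[(iii)] If $\theta=\omega_1(\rho)\in\Theta_A$ and
$\omega_2(\rho)\notin\Theta_X$, then uniformly over unit vectors $\xi$ in the
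range of $\Pi_N$,
$$\|E_{1,N}\xi\|^2\longrightarrow\tau_1(\rho)=\begin{cases}
1/\omega_1'(\rho)&\text{in the additive case},\\
\theta/(\rho\,\omega_1'(\rho))&\text{in the multiplicative case},
\end{cases}$$
and $\varrho(A_N,\xi)(F)\to0$ for each closed set $F$ disjoint from
$\supp\nu\cup\{\theta\}$.
\item[(iv)] If $E_{1,N}$ and $E_{2,N}$ are nonzero for all large $N$, then every
$s\in[0,1]$ in Theorem \ref{main}(i) is attained by some $\rho$-quasimode.
\end{itemize}
\end{theorem}

For the two models of \cite{Cap}, everything is explicit.

\begin{corollary}\label{classical}
Consider the additive model in case (3) of Proposition \ref{models}, or the
multiplicative model in case (4). Almost surely, for every $\lambda\in\II$ and
every $\lambda$-quasimode, $\varrho(A_N,\xi_N)\to K_\lambda$. Here
$$\tau_1=1-\sigma^2\int\frac{d\nu(t)}{(\omega_1-t)^2},\qquad\text{resp.}\qquad
\tau_1=\frac{\omega_1}{\lambda}
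\Big(1-c\int\frac{t^2\,d\nu(t)}{(\omega_1-t)^2}\Big),$$
if $\omega_1\in\R$, resp.\ $\omega_1\in(0,\infty)$, and $\tau_1=0$ otherwise.

Next, let $X_N$ be any normalized Wigner matrix whose off-diagonal entries are
i.i.d., centered and of variance $\sigma^2>0$, and whose diagonal entries are
i.i.d.\ with finite variance. Let $\Delta_N$ be the supremum, over all
eigenvalues $\lambda$ of $A_N+X_N$ and all associated unit eigenvectors $\xi$, of
the L\'evy distance between $\varrho(A_N,\xi)$ and $K_\lambda$. Then
$\Delta_N\to0$ in probability if and only if \eqref{tail} holds.
\end{corollary}

In the setting of \cite{Cap}, the eigenvalues considered there converge to a
point $\rho$ with $\omega_1(\rho)=\theta_j$ \cite[Theorem 4.1]{Cap}. Both
assertions of \cite[Theorem 4.2]{Cap} are therefore contained in the case
$\lambda=\rho$ of the corollary.

\begin{remark}\label{weak}
The conjecture is false under asymptotic freeness alone. Let
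$X_N=X_{N-1}'\oplus0$, where $X'_{N-1}$ is a normalized GUE matrix, and let
$A_N=0\oplus\theta$ with $\theta>2\sigma$. These matrices are asymptotically
free and $X_N$ has no outlier. Yet $M_N$ has the outlier $\theta$, with overlap
$1$.
\end{remark}

\noindent{\bf Example.} Take the additive model in case (5), with
$\mu=\nu=\frac12(\delta_{-1}+\delta_1)$. Then $\Phi_\nu(\zeta)=1/\zeta$, and
$\omega_1=\omega_2$ solves $\omega+1/\omega=z$. For $0<|\lambda|\le2$, every
$\lambda$-quasimode puts asymptotically the mass $(2+\lambda)/4$ on the
eigenvalues of $A_N$ close to $1$. An isolated spike $\theta>1$ of $A_N$, of
any multiplicity $o(N)$, creates as many outliers at $\theta+1/\theta$, each
with overlap $1-\theta^{-2}$. If $\theta$ is also an isolated spike of $X_N$,
the overlaps of an eigenvector with the two spiked eigenspaces are no longer
determined, but their sum tends to $1-\theta^{-2}$.

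The value removed from $\II$ is $0$. Suppose that $A_N^2=X_N^2=1$ and that
$\dim\ker(A_N-1)+\dim\ker(X_N+1)>N$. Then some unit $\xi\in\ker M_N$ has
$\varrho(A_N,\xi)=\delta_1$. Changing the signs of both matrices gives
$\delta_{-1}$, so no formula can hold at this point.

\section{Reduction to an eigenvector problem for operators in free position}

Let $a,b,x$ be in free position on a Hilbert space $\HH$, with $a,x\ge0$ in the
multiplicative case. We assume that $\varphi$ extends to a tracial state of
$C^*(1,a,b)$ under which $a$ has law $\nu$. Fix $\lambda\in\II$ and put
\begin{align*}
&m=a+x,&&V_1=V_2=1&&\text{(additive case)},\\
&m=a^{1/2}xa^{1/2},&&V_1=\lambda^{-1/2}xa^{1/2},\quad V_2=a^{1/2}
&&\text{(multiplicative case)}.
\end{align*}
Let $\Pi$ be the projection onto $\ker(m-\lambda)$. Let $E_1$ be the projection
onto $\ker(a-\omega_1)$ if $\omega_1$ is thin for $\nu$, and $0$ otherwise.
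Define $E_2$ likewise from $x,\omega_2,\mu$. For a unit vector $\xi$ we set
$$v=V_1\xi,\qquad u=V_2\xi,\qquad \kappa_1=\|E_1v\|^2,\qquad
\kappa_2=\|E_2u\|^2 .$$
If $m\xi=\lambda\xi$, then $\xi=w(a)^{1/2}v$, and $\xi'=w(x)^{1/2}u$ is a unit
vector.

\begin{proposition}\label{key}
Let $\xi$ be a unit vector with $m\xi=\lambda\xi$.
\begin{itemize}
\item[(a)] There are $c_1,c_2\ge0$ such that
$\varrho(a,v)=c_1\nu_{[\omega_1]}+\kappa_1\delta_{\omega_1}$ and
$\varrho(x,u)=c_2\mu_{[\omega_2]}+\kappa_2\delta_{\omega_2}$.
\item[(b)] Whether or not such a $\xi$ exists,
$E_jV_j\Pi V_j^*E_j=\gamma_jE_j$ for $j=1,2$.
\item[(c)] We have $\kappa_j\le\gamma_j$. If $\gamma_1+\gamma_2>0$, then
$\sum_{j:\gamma_j>0}\kappa_j/\gamma_j=1$.
\item[(d)] Suppose that $\omega_1\notin\supp\nu$ and $\kappa_1=0$. Extend the
function $\psi$ of Theorem \ref{main} continuously from $\supp\nu$ to $\R$. Then
$$\langle b\xi,\xi\rangle=\varphi(b\,\psi(a))/\varphi(\psi(a)).$$
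In case (B), this holds up to $O(\sqrt\delta)$ for every unit vector $\xi$ with
$\|(m-\lambda)\xi\|\le\delta\le1$. The constant depends only on
$\lambda,\mu,\nu$ and on a bound for the norms of $a,b,x$.
\end{itemize}
\end{proposition}

We admit this proposition and deduce the two theorems. We may work along a
subsequence as in Assumption F. Put $\mathcal C=C^*(1,a,b,x)$. By \eqref{F},
there is a unital $*$-homomorphism $\pi:\mathcal C\to[M_N(\C)]$ which sends
$a,b,x$ to the classes of $A_N,B_N,X_N$. The form $\varphi$ factors through
$\pi$, and so extends to a tracial state. Applying
$t\mapsto\max(-L,\min(t,L))$ to $a,b,x$ changes neither \eqref{PQ} nor their
images under $\pi$. So we may assume that their norms are at most $L$.

Let the ambient algebra act on $\HH$ by its universal representation. Every
state of $\mathcal C$ is then a vector state. Let $\KK$ be the space of vectors
annihilated by the ideal $\ker\pi$. It is invariant under $\mathcal C$, hence
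under $\Pi,E_1,E_2$, and it contains every vector whose state vanishes on
$\ker\pi$. This has two consequences.
\begin{itemize}
\item $\|h|_\KK\|=\|\pi(h)\|$ for all $h\in\mathcal C$. In particular, the
spectra of $a,x,m$ on $\KK$ are contained in $\Sigma_A,\Sigma_X,\Sigma_M$.
\item Given unit vectors $\xi_N$, their states converge on $\mathcal C$ along a
further subsequence. The limit is the state of a unit vector $\xi\in\KK$, which
we call a \emph{limit vector}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
A limit vector $\xi$ of a $\lambda$-quasimode satisfies $m\xi=\lambda\xi$. Along
the corresponding subsequence, the two spectral measures converge to
$w\,\varrho(a,v)$ and $w\,\varrho(x,u)$. By (c), we have
$(\kappa_1,\kappa_2)=(s\gamma_1,s'\gamma_2)$ for some $s\in[0,1]$. So (a) gives
(i).

If $\omega_2\notin\Theta_X$, then $E_2$ vanishes on $\KK$ and $\kappa_2=0$. By
(c), either $\gamma_1=\gamma_2=0$ or $\kappa_1=\gamma_1$. In both cases $s=1$ is
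suitable. The other half of (ii) is symmetric.

If $\omega_1\notin\Sigma_A$, then $\omega_1\notin\supp\nu$, $\kappa_1=0$ and
$\beta_N\to\varphi(b\psi(a))/\varphi(\psi(a))$. So (d) gives the first part of
(iii). For the second part, choose unit vectors $\xi_N$ in the range of
$\Pi_{N,\delta}$ which maximize $|\langle(B_N-\beta_N)\xi_N,\xi_N\rangle|$. Their
limit vectors satisfy $\|(m-\lambda)\xi\|\le\delta$, and (d) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outliers}]
We take $\lambda=\rho$.

(i) If $\rho\in\Sigma_M$, there is a $\rho$-quasimode. By Lemma \ref{gap} and
(c), its limit vectors have $\kappa_j>0$ for some $j$. So $\omega_j$ is a spike.
Conversely, suppose that $\omega_1\in\Theta_A$, say. Along a suitable
subsequence, eigenvectors of $A_N$ have a limit vector $h\in E_1\KK$. By (b),
the vector $\Pi V_1^*h\in\KK$ has squared norm $\gamma_1>0$. Hence
$\rho\in\Sigma_M$.

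(ii) The $\omega_j$ are meromorphic and nonconstant near $\rho$. So, by (i),
$\rho$ is not an accumulation point of $\Sigma_M$. For small $\epsilon$ and
large $N$, the projections $\Pi_N,E_{1,N},E_{2,N}$ are therefore fixed
continuous functions of $M_N,A_N,X_N$. The same functions of $m,a,x$ coincide
with $\Pi,E_1,E_2$ on $\KK$. Define $J:\KK\to\KK\oplus\KK$ by
$$J=\big(\gamma_1^{-1/2}E_1V_1\Pi,\ \gamma_2^{-1/2}E_2V_2\Pi\big).$$
A component is taken to be $0$ if $\gamma_j=0$, in which case $E_j=0$ by Lemma
\ref{gap}. By (c), $J^*J=\Pi$. Hence $JJ^*$ is a projection dominated by
$E_1\oplus E_2$. By (b), the difference has zero diagonal blocks, and so it
vanishes. The matrices $J_N$ defined by the same formula thus satisfy
$$\|J_N^*J_N-\Pi_N\|\to0,\qquad\|J_NJ_N^*-E_{1,N}\oplus E_{2,N}\|\to0 .$$
This holds along the whole sequence, since $J_N$ does not depend on the
subsequence. For large $N$, $J_N$ is therefore a bijection between the ranges
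of the two projections.

(iii) Any unit vectors in the ranges of the $\Pi_N$ form a $\rho$-quasimode.
Moreover $\theta\notin\supp\nu$, since $\theta$ is isolated in $\Sigma_A$ and is
not an atom of $\nu$. We conclude by Theorem \ref{main}(ii).

(iv) Take unit vectors $h_{j,N}$ in the range of $E_{j,N}$, and normalize the
vector $J_N^*(\sqrt s\,h_{1,N},\sqrt{s'}\,h_{2,N})$. The limit vectors satisfy
$(\kappa_1,\kappa_2)=(s\gamma_1,s'\gamma_2)$.
\end{proof}

\section{Proof of Proposition \ref{key}}

\subsection{A Lyapunov function}\label{lyapsec}

Write $T=T_\lambda$. Put $e(\zeta)=1$ in the additive case and
$e(\zeta)=\sqrt\lambda/\zeta$ in the multiplicative case. The map $T$ is an
involution, and
\begin{equation}\label{e}
T\zeta-T\zeta'=-e(\zeta)e(\zeta')(\zeta-\zeta'),\qquad e(T\zeta)e(\zeta)=1 .
\end{equation}
In particular $T'=-e^2$ and $|\Im T\zeta|=|e(\zeta)|^2|\Im\zeta|$.

Let $\xi$ be a unit vector with $\|(m-\lambda)\xi\|\le\delta\le1$. The value
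$\delta=0$ is allowed. In the multiplicative case we have $xu=\sqrt\lambda\,v$
and $av=\sqrt\lambda\,u+O(\delta)$. So in both cases, for fixed nonreal
$\zeta$,
\begin{equation}\label{rel}
(T\zeta-x)u=-e(\zeta)\,(\zeta-a)v+O(\delta).
\end{equation}
By \eqref{e}, this relation is symmetric under the exchange of $(a,v)$ and
$(x,u)$. {\bf We agree that $\infty-a$ and $\infty-x$ denote the identity.} When
$\delta=0$, the vector $(T\zeta-x)u$ is then a nonzero scalar multiple of
$(\zeta-a)v$ for every $\zeta\in\hat\R$ as well.

For $\zeta\in\C^+$, put
$$y_1(\zeta)=\frac{a-\Phi_\nu(\zeta)}{\zeta-a}
=\frac{(\zeta-a)^{-1}}{g_\nu(\zeta)}-1 .$$
By \eqref{PQ} and integration against $\nu$,
\begin{equation}\label{y}
Qy_1Q=0,\qquad Qy_1y_1^*Q=\frac{|\Im\Phi_\nu(\zeta)|}{\Im\zeta}\,Q,\qquad
Qy_1^2Q=-\Phi_\nu'(\zeta)\,Q .
\end{equation}
We define $y_2$ from $x$ and $\mu$. It satisfies the same identities with $P$ in
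place of $Q$.

\begin{lemma}\label{lyap}
Assume that neither measure is a point mass. For $\zeta\in\C^+$, put
$\mathcal E_1(\zeta)=\|P(\zeta-a)v\|^2/\Im\zeta$ and
$\mathcal E_2(\zeta)=\|Q(\zeta-x)u\|^2/\Im\zeta$. Then
\begin{align*}
\mathcal E_1(\zeta)-\mathcal E_2(f_1(\zeta))
&=\dist\big((\zeta-a)v,\ Q\HH+y_1(\zeta)^*Q\HH\big)^2/\Im\zeta+O(\delta),\\
\mathcal E_2(\zeta)-\mathcal E_1(f_2(\zeta))
&=\dist\big((\zeta-x)u,\ P\HH+y_2(\zeta)^*P\HH\big)^2/\Im\zeta+O(\delta).
\end{align*}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\nu(\zeta)$ and $r=|\Im\Phi|/\Im\zeta>0$. By \eqref{y},
$r^{-1/2}y_1^*$ maps $Q\HH$ isometrically into $P\HH$. The projection of
$h=(\zeta-a)v$ onto the image has squared norm
$\|Qy_1h\|^2/r=\|Q(\Phi-a)v\|^2/r$. By Pythagoras' theorem, the first squared
distance, divided by $\Im\zeta$, equals
$$\mathcal E_1(\zeta)-\|Q(\Phi-a)v\|^2/|\Im\Phi| .$$
By \eqref{rel} at the point $\Phi$, the subtracted term is
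$\mathcal E_2(T\Phi)+O(\delta)$. The second identity is symmetric.
\end{proof}

\subsection{Proof of (a) and (d) in case (B)}

Here $\approx$ means equality up to $O(\sqrt\delta)$, and $y_j=y_j(\omega_j)$.
Add the two identities of Lemma \ref{lyap}, taken at $\omega_1$ and $\omega_2$
respectively. The left-hand sides cancel, so both distances are
$O(\sqrt\delta)$. By partial fractions, $(\omega_1-a)^{-1}$ and
$(\omega_1-a)^{-1}y_1^*$ are linear combinations of $1+y_1$ and $1+y_1^*$. Hence
\begin{equation}\label{waves}
v\approx(1+y_1)\alpha+(1+y_1^*)\beta,\qquad
u\approx(1+y_2)\alpha'+(1+y_2^*)\beta',
\end{equation}
with $\alpha,\beta\in Q\HH$ and $\alpha',\beta'\in P\HH$ of norm $O(1)$.

We claim that $\langle\alpha,\beta\rangle\approx0$. We have
$$(\zeta-a)(1+y_1)=\zeta-\Phi_\nu(\omega_1)+(\zeta-\omega_1)y_1,$$
and similar identities for $y_1^*,y_2,y_2^*$. Since
$\Phi_\mu(\omega_2)=T\omega_1$, they give
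\begin{align*}
P(\zeta-a)v&\approx(\zeta-\omega_1)\,y_1\alpha+(\zeta-\bar\omega_1)\,y_1^*\beta,\\
P(T\zeta-x)u&\approx(T\zeta-T\omega_1)\,\alpha'+(T\zeta-T\bar\omega_1)\,\beta' .
\end{align*}
Insert this into \eqref{rel} for $\zeta=\bar\omega_1$ and $\zeta=\omega_1$, and
use \eqref{e}. We get $y_1\alpha\approx e(\omega_1)\alpha'$ and
$y_1^*\beta\approx\overline{e(\omega_1)}\beta'$. We take the inner product of
these two relations. By \eqref{y} and the identity
$-\Phi_\nu'(\omega_1)=f_1'(\omega_1)e(\omega_2)^2$, we obtain
$$f_1'(\omega_1)\,e(\omega_2)^2\langle\alpha,\beta\rangle
\approx e(\omega_1)^2\langle\alpha',\beta'\rangle .$$
By symmetry,
$f_2'(\omega_2)e(\omega_1)^2\langle\alpha',\beta'\rangle\approx
e(\omega_2)^2\langle\alpha,\beta\rangle$. Since
$f_1'(\omega_1)f_2'(\omega_2)\ne1$, the claim follows.

Let $S\in C^*(1,a,b)$. By \eqref{PQ}, the cross terms produced by \eqref{waves}
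in $\langle Sv,v\rangle$ are multiples of $\langle\alpha,\beta\rangle$ and of its
conjugate. Since $\varphi$ is tracial,
$$\langle Sv,v\rangle\approx c_1\,\varphi\big(S\,|\omega_1-a|^{-2}\big),\qquad
c_1=(\|\alpha\|^2+\|\beta\|^2)/|g_\nu(\omega_1)|^2 .$$
For $\delta=0$ this gives the first half of (a), and the second half is
symmetric. Moreover $\xi=w(a)^{1/2}v+O(\delta)$. So (d) follows by taking
$S=w(a)$ and $S=w(a)^{1/2}b\,w(a)^{1/2}$.

\subsection{Proof of (a) and (d) in the other cases}

From now on $\delta=0$. We shall use the relations
\begin{equation}\label{real}
\omega_1,\omega_2\in\hat\R,\qquad P(\omega_1-a)v=0,\qquad Q(\omega_2-x)u=0 .
\end{equation}

\emph{They imply (a) and (d).} The vector $\alpha=(\omega_1-a)v$ lies in $Q\HH$,
so $\varrho(a,\alpha)=\|\alpha\|^2\nu$. If $\omega_1=\infty$, this is the first
half of (a). Otherwise it reads
\begin{equation}\label{measure}
(\omega_1-t)^2\varrho(a,v)(dt)=\|\alpha\|^2\,\nu(dt).
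\end{equation}
This determines $\varrho(a,v)$ away from $\omega_1$. It forces $\alpha=0$ if
$I_\nu(\omega_1)=\infty$. In the multiplicative case there is no atom at a
negative $\omega_1$. This proves the first half of (a), and the second is
symmetric. Under the assumptions of (d), $\varrho(a,v)$ is carried by
$\supp\nu$. Hence $\xi=h(a)\alpha$, where $h$ is real and continuous with
$h^2=\psi$ on $\supp\nu$. Thus
$\langle S\xi,\xi\rangle=\|\alpha\|^2\varphi(S\psi(a))$ for $S=1$ and $S=b$,
which proves (d).

\emph{They hold in case (R).} Let $\zeta_k$ be the $k$-th iterate of
$f_2\circ f_1$ at $i$, so that $\zeta_k\to\omega_1$. By Lemma \ref{lyap},
$\mathcal E_1(\zeta_k)$ is nonincreasing. Hence
$$\|P(\zeta_k-a)v\|^2\le\mathcal E_1(i)\,\Im\zeta_k .$$
We let $k\to\infty$, after dividing by $|\zeta_k|^2$ if $\omega_1=\infty$. This
gives $P(\omega_1-a)v=0$. The other relation is symmetric.

\emph{Point masses.} Let $\nu=\delta_{t_0}$. Then $Q(t_0-a)^2Q=0$, so
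$Q(t_0-a)=0$. As $\omega_2=Tt_0$, the vector $\beta=(\omega_2-x)u$ lies in
$P\HH$.

Suppose that $I_\mu(\omega_2)<\infty$. Each $h\in P\HH$ has spectral measure
$\|h\|^2\mu$ for $x$, so $(\omega_2-x)^{-1}h$ is well defined. By polarization,
$$\langle u,h\rangle=\langle\beta,(\omega_2-x)^{-1}h\rangle
=g_\mu(\omega_2)\langle\beta,h\rangle .$$
Thus $Pu=g_\mu(\omega_2)\beta$, that is, $P(\Phi_\mu(\omega_2)-x)u=0$. By
\eqref{dirac}, this gives \eqref{real}.

Suppose that $I_\mu(\omega_2)=\infty$. Then $\beta=0$ by the analogue of
\eqref{measure}. So $xu=\omega_2u$ and $av=t_0v$, and (a) holds. Under the
assumptions of (d), $\omega_1\neq t_0$, so $\mu(\{\omega_2\})=0$ by
\eqref{dirac}. Then $u$ is orthogonal to $P\HH$. As $\xi$ is a multiple of $u$,
we get $\langle b\xi,\xi\rangle=\varphi(b)$, which is (d).

If $\mu$ is a point mass, the argument is symmetric. In the subcase
$I_\nu(\omega_1)=\infty$ we have $\omega_1\in\supp\nu$, so there is nothing to
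prove in (d).

\subsection{Proof of (b)}

The formula below for the resolvent at a spike is known in particular models
\cite{Cap,BBCF,No,CDG}. We derive it from \eqref{PQ}. We treat $j=1$, and may
assume that $\theta=\omega_1(\lambda)$ is thin. Since $\nu(\{\theta\})=0$, we
have $E_1Q=0$.

In this subsection only, $z\in\C^+$, $\omega_j=\omega_j(z)$ and
$y_j=y_j(\omega_j)$. Put $r=1$ and $R(z)=(z-m)^{-1}$ in the additive case. Put
$r=\omega_1\omega_2/z$ and $R(z)=x(z-ax)^{-1}$ in the multiplicative case. By
\eqref{sub}, we have respectively
$$(\omega_1-a)(1-ry_1y_2)(\omega_2-x)=\begin{cases}
(\omega_1+\omega_2-z)(z-a-x),\\ (r-1)(z-ax).\end{cases}$$
Moreover $1+ry_2$ equals $(\omega_1+\omega_2-z)(\omega_2-x)^{-1}$, respectively
$(r-1)x(\omega_2-x)^{-1}$. For $z=i\eta$ with $\eta$ large, $\|ry_1y_2\|<1$. So in
both cases
$$R(z)=(1+ry_2)\sum_{k\ge0}(ry_1y_2)^k(\omega_1-a)^{-1}.$$
The operator $y_2$ maps $P\HH$ into $Q\HH$, and $y_1$ maps $Q\HH$ into $P\HH$.
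Also $E_1\HH\subset P\HH$. So each nonempty word in this expansion maps $E_1\HH$
into $Q\HH$ or into $y_1Q\HH$. Both spaces are annihilated by $E_1$, which
commutes with $y_1$. Hence
$$E_1R(z)E_1=E_1/(\omega_1(z)-\theta),$$
and this extends to all of $\C^+$ by analyticity.

In the multiplicative case, $zR(z)=x+xa^{1/2}(z-m)^{-1}a^{1/2}x$. So in both
cases $i\eta R(\lambda+i\eta)\to V_1\Pi V_1^*$ strongly as $\eta\downarrow0$, and
\eqref{tau} gives (b). For $j=2$ we exchange $a$ and $x$, and use
$a(z-xa)^{-1}=V_2(z-m)^{-1}V_2^*$ in the multiplicative case.

\subsection{Proof of (c)}

By (b), $\kappa_j\le\|E_jV_j\Pi\|^2\le\gamma_j$. For the second assertion we
assume $\gamma_1>0$, the other case being symmetric. Then $\theta=\omega_1$ is
thin.

We first build one example. Let $\HH_\nu=L^2(\nu)\ominus\C1$ and
$\HH_\mu=L^2(\mu)\ominus\C1$. Put
$$\HH_P=\C\Omega\oplus\bigoplus_{k\ge1}(\HH_\nu\otimes\HH_\mu)^{\otimes k},\qquad
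\HH_Q=\HH_\mu\otimes\HH_P ,$$
where $\Omega$ is a unit vector. Then
$$\HH_P\oplus\HH_Q=L^2(\mu)\otimes\HH_P=\C\Omega\oplus\big(L^2(\nu)\otimes\HH_Q\big).$$
Let $x$ and $a$ act by multiplication by $t$ on the factors $L^2(\mu)$ and
$L^2(\nu)$, with $a\Omega=\theta\Omega$. With $b=0$, these operators are in free
position. Here $E_1$ is the projection onto $\C\Omega$, and $E_2=0$. By (b),
$\gamma_1^{-1/2}\Pi V_1^*\Omega$ is a unit eigenvector for which
$(\kappa_1,\kappa_2)=(\gamma_1,0)$. Applying (a) to it, we also see that
$\int w\,d\mu_{[\omega_2]}>0$.

Now consider any unit eigenvector, in any triple in free position. By (a),
$$\kappa_1=\|v\|^2-I_\nu(\theta)\,\|(\theta-a)v\|^2 .$$
The vectors $v$ and $av$ are fixed linear combinations of $u$ and $xu$. So
$\kappa_1$ is the integral of a fixed quadratic polynomial against
$\varrho(x,u)=c_2\mu_{[\omega_2]}+\kappa_2\delta_{\omega_2}$. The normalization
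$\int w\,d\varrho(x,u)=1$ makes $c_2$ an affine function of $\kappa_2$. Hence
$\kappa_1=\mathcal L(\kappa_2)$, where $\mathcal L$ is affine and depends only on
$\lambda,\mu,\nu$. The example shows that $\mathcal L(0)=\gamma_1$. If
$\gamma_2=0$, then $\kappa_2=0$ and we are done. If $\gamma_2>0$, the symmetric
example shows that $\mathcal L(\gamma_2)=0$. Therefore
$\kappa_1/\gamma_1+\kappa_2/\gamma_2=1$. This completes the proof of Proposition
\ref{key}.\qed

\section{Technical results for the particular ensembles}

\subsection{Proof of Proposition \ref{models}}

In case (1), we use the GNS representation of $C^*(1,a,b,x)$. Let $P$ project
onto the closed span of the alternating centered words whose first letter lies
in $C^*(1,a,b)$. Centered elements of $C^*(1,a,b)$ map $Q\HH$ into $P\HH$, and
centered elements of $C^*(1,x)$ map $P\HH$ into $Q\HH$. This is \eqref{PQ}.

For the other cases we use the free model $Z_{\rm free}$ of the Appendix. The
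next lemma follows the route of \cite{HT,BBvH,BvH}.

\begin{lemma}\label{compare}
Let $Z_N$ be Hermitian, of size between $N$ and $O(N)$, with
$\sup_N\|\E Z_N^2\|<\infty$. Suppose that its entries on and above the diagonal
are independent, centered and bounded by $o((\log N)^{-2})$. Let $\mathbf S_N$
be a fixed number of deterministic Hermitian matrices of bounded norms. Almost
surely, along every subsequence and for every $p$,
$$\limsup\|p(\mathbf S_N,Z_N)\|\le
\limsup\|p(\mathbf S_N\otimes1,Z_{N,\rm free})\| .$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{BvH}, with $t=3\log d$, to a linear pencil in
$(1,\mathbf S_N,Z_N)$ with fixed Hermitian matrix coefficients. The parameter
$\sigma$ is bounded, while $v$ and $R$ are $o((\log N)^{-2})$. By the
Borel--Cantelli lemma, the spectrum of the pencil lies almost surely within
$o(1)$ of the spectrum of its free model. This holds simultaneously for all
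rational coefficients, hence for all coefficients. We conclude by Theorem
\ref{HT}, applied in the algebras $[\,\cdot\,]$ formed along the subsequence.
\end{proof}

Below, $a,b,x,Q$ are the classes of sequences of operators on
$\C^N\otimes\mathcal F$, along a subsequence on which $\varphi$ exists. In
particular $a$ and $b$ are the classes of $A_N\otimes1$ and $B_N\otimes1$.

\medskip\noindent{\bf Case (2).} We have $X_{N,\rm free}=\ell_N+\ell_N^*$, where
$\ell_N=\sum_iC_i\otimes l_i$ satisfies
$\ell_N^*(S\otimes1)\ell_N=\E[X_NSX_N]\otimes1$. The matrix $\E[X_NSX_N]$ has
diagonal entries $\sum_ks_{ik}S_{kk}$. Its other entries have modulus at most
$s_{ij}|S_{ji}|$. By the Cauchy--Schwarz inequality, the row and column sums of
these bounds are $o(\|S\|)$. So the class $\ell$ of $\ell_N/\sigma$ satisfies
$\ell^*p(a,b)\ell=\varphi(p)$ for all $p$. In particular $\ell$ is an isometry,
and $Q=\ell\ell^*$ satisfies the first identity of \eqref{PQ}. For
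$x=\sigma(\ell+\ell^*)$, the expansion of $Px^kP$ counts Dyck paths, which gives
the second identity. Lemma \ref{compare} gives \eqref{F}. Note that
$\|x\|\le2\sigma$.

\medskip\noindent{\bf Truncation, and case (3).} By \eqref{tail},
$\mathbb P(|W|>N^{3/8})=O(N^{-3/2})$. In case (3) we first discard the diagonal,
whose norm is $o(\sqrt N)$. The probability that some row or column of $W_N$
contains five entries of modulus larger than $N^{3/8}$ is $O(N^{-3/2})$, which
is summable. Almost surely, for large $N$, these entries therefore form a matrix
of norm at most $4\max|(W_N)_{ij}|=o(\sqrt N)$. The truncated entries have mean
$O(N^{-9/8})$, and their variance tends to that of $W$. Up to an error
$o(\sqrt N)$ in norm and a scalar factor tending to $1$, we may thus assume that
the entries are centered, have the original variance, and are $O(N^{3/8})$. This
does not affect \eqref{F}. Case (3) now follows from case (2).

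\medskip\noindent{\bf Case (4).} After truncation, put $Y=W_N/\sqrt n$ and
$c_N=N/n$. Apply Lemma \ref{compare} to
$\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ and to
$A_N\oplus0$, $B_N\oplus0$, $I_N\oplus0$. This gives \eqref{F}, with $x$ the
class of $Y_{\rm free}Y_{\rm free}^*$. Here $Y_{\rm free}=\ell_1+\ell_2^*$, where
$\ell_1=\sum C_i\otimes l_i$ and $\ell_2=\sum C_i^*\otimes l_i$ for some
$N\times n$ matrices $C_i$. We have
$$\ell_1^*(S\otimes1)\ell_1=\E[Y^*SY]\otimes1=c_N\tr S,\qquad
\ell_2^*\ell_2=\E[YY^*]\otimes1=1 .$$
So $Q_N=\ell_1\ell_1^*/c_N$ is a projection, and it gives the first identity of
\eqref{PQ}. The operator $\Gamma=\ell_1\ell_2/\sqrt{c_N}$ is an isometry with
$Q_N\Gamma=\Gamma$, and
$$Y_{\rm free}Y_{\rm free}^*=1+c_NQ_N+\sqrt{c_N}\,(\Gamma+\Gamma^*).$$
Let $h$ be a unit vector in $\ker\ell_1^*$. On the orthonormal sequence
$(\Gamma^kh)_{k\ge0}$, this operator acts as the Jacobi matrix with diagonal
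$1,1+c_N,1+c_N,\dots$ and off-diagonal $\sqrt{c_N}$. This is the Jacobi matrix
of the Marchenko--Pastur law with ratio $c_N$, and the second identity follows.
Since $\ell_1/\sqrt{c_N}$ and $\ell_2$ are isometries, the triangle inequality
gives
\begin{equation}\label{edges}
\|Y_{\rm free}\|\le1+\sqrt{c_N},\quad
\|Y_{\rm free}h\|\ge(\sqrt{c_N}-1)\|h\|,\quad
\|Y_{\rm free}^*h\|\ge(1-\sqrt{c_N})\|h\|
\end{equation}
for all $h$. So the spectrum of $x$ is contained in $\supp\mu$.

\medskip\noindent{\bf Case (5).} We may assume that $\Lambda_N$ is diagonal. Fix
an integer $q\ge1$ and round the entries of $\Lambda_N$ down to multiples of
$1/q$. The resulting matrix $\Lambda_N^{(q)}$ takes at most $k$ values, with $k$
independent of $N$. Reorder the coordinates so that equal values are grouped and
the largest group comes last, and permute the columns of $U_N$ accordingly. Then
$$\Lambda_N^{(q)}=t_0+\sum_{1\le j<k}t_jF_j,$$
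where the $t_j$ are bounded scalars, and $F_j$ projects onto the first
$r_j\le(1-1/k)N$ coordinates.

Consider an $N\times N$ matrix with i.i.d.\ centered Gaussian entries of
variance $1/N$, real or complex as appropriate. On an enlarged probability
space, let $R$ be a copy of its triangular Gram--Schmidt factor, independent of
$U_N$. Then $Y=U_NR$ is such a Gaussian matrix, and $U_NF_jU_N^*$ is the
projection onto the range of $YF_j$. We treat $Y$ as in case (4), with the same
projection $Q_N$, adding the $0\oplus F_j$ and the scalars $t_j$ to the
deterministic family.

Let $G_j$ be the range projection of $Y_{\rm free}F_j$. If $r_j>0$, the
computations of case (4) apply to the first $r_j$ columns of $Y$, rescaled, with
ratio $N/r_j$. This has two consequences.
\begin{itemize}
\item $\langle G_jh,h\rangle=r_j/N$ for every unit $h\in\ker\ell_1^*$, since this
is the mass of $(0,\infty)$ under the Marchenko--Pastur law.
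\item By \eqref{edges}, $F_jY_{\rm free}^*Y_{\rm free}F_j\ge\varepsilon F_j$ for
some $\varepsilon=\varepsilon(k)>0$. By Lemma \ref{compare}, the same holds for
$Y$ and large $N$, with $\varepsilon/2$. So $G_j$ and $U_NF_jU_N^*$ are the same
fixed continuous function of $Y_{\rm free}F_jY_{\rm free}^*$ and of $YF_jY^*$.
\end{itemize}
Hence \eqref{F} holds for $U_N\Lambda_N^{(q)}U_N^*$, with $x^{(q)}$ the class of
$t_0+\sum t_jG_j$. The $G_j$ are nested like the $F_j$. Therefore
$\|x^{(q)}\|\le L+1$, $x^{(q)}\ge0$ if $\Lambda_N\ge0$, and the second identity of
\eqref{PQ} holds up to $O(1/q)$ for each fixed power. Almost surely, this is
true for all $q$. We conclude by forming the algebra $[\,\cdot\,]$ once more,
with respect to the index $q$.\qed

\subsection{Proof of Corollary \ref{classical}}

We have seen that $\Sigma_X\subset\supp\mu$ in cases (3) and (4). For the
semicircular and Marchenko--Pastur laws, $I_\mu$ is infinite on the whole
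support. So $\Theta_X=\emptyset$ and Theorem \ref{main}(ii) applies.

Let us compute $\tau_1$. By \cite[Section 3]{Cap}, we have on $\C^+$
$$z=\omega_1(z)+\beta+g_\chi(\omega_1(z)),$$
where $(\beta,\chi)=(0,\sigma^2\nu)$, respectively
$(\beta,\chi)=(c\int t\,d\nu,\ c\,t^2\nu(dt))$. Taking imaginary parts gives
$I_\chi(\omega_1(z))\le1$. Suppose that $\theta=\omega_1(\lambda)$ is real,
respectively positive. By Fatou's lemma $I_\chi(\theta)\le1$, so $\theta$ is thin.
The functions $(\omega_1(\lambda+i\eta)-t)^{-1}$ are bounded in $L^2(\chi)$ and
converge almost everywhere to $(\theta-t)^{-1}$. So they converge weakly. This
gives first $\lambda=\theta+\beta+g_\chi(\theta)$, and then
$$\frac{i\eta}{\omega_1(\lambda+i\eta)-\theta}
=1-\int\frac{d\chi(t)}{(\omega_1(\lambda+i\eta)-t)(\theta-t)}
\longrightarrow1-I_\chi(\theta).$$
This proves the formulas. For the other values of $\omega_1(\lambda)$, we have
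$\tau_1=0$ by definition.

In the Wigner case, $\omega_1$ is finite and continuous on $\R$ \cite{Bi97}, and
$I_\chi(\omega_1(\lambda))=1$ when $\omega_1(\lambda)\in\C^+$. So $K_\lambda$ is
the only probability measure such that
$|\omega_1(\lambda)-t|^2K_\lambda(dt)=\sigma^2\nu(dt)$. It is therefore weakly
continuous in $\lambda$. By compactness, the first part of the corollary gives
$\Delta_N\to0$ almost surely in case (3). Under \eqref{tail}, we have
$\max|(W_N)_{ij}|/\sqrt N\to0$ in probability. So every subsequence has a further
subsequence which falls under case (3), and $\Delta_N\to0$ in probability.

Conversely, suppose that $t_k^4\,\mathbb P(|W|>t_k)\ge\varepsilon>0$ for some
$t_k\to\infty$. Fix $r>0$ and take $N=\lfloor t_k^2/r^2\rfloor$. With probability
bounded away from zero, some entry of $X_N$ has modulus larger than $r$. Then
$M_N$ has an eigenvalue $\lambda$ with $|\lambda|\ge r-\sup_N\|A_N\|$. As
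$|\lambda|\to\infty$, we have $|\omega_1(\lambda)|\to\infty$ and
$\tau_1(\lambda)\to1$, whereas $\varrho(A_N,\xi)$ is carried by a fixed compact
set. So, for $r$ large, $\Delta_N\ge1/2$ on this event.\qed

\section{Appendix}

\begin{theorem}[Denjoy, Wolff, Heins; see {\cite[Section 1]{BBH}}]\label{DW}
Let $f$ be an analytic self-map of $\C^+$ other than the identity. Either $f$
has a unique fixed point in $\C^+$, or its iterates converge pointwise to a
constant in $\hat\R$. This point is called the Denjoy--Wolff point of $f$. If
analytic self-maps $f_k$ converge pointwise to $f$, then their Denjoy--Wolff
points converge to that of $f$.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{HT}}]\label{HT}
Let $h_1,\dots,h_r$ and $h_1',\dots,h_r'$ be self-adjoint elements of two unital
$C^*$-algebras. Suppose that, for all Hermitian matrices $H_0,\dots,H_r$ of any
common size, the spectrum of $H_0\otimes1+\sum H_i\otimes h_i'$ is contained in
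that of $H_0\otimes1+\sum H_i\otimes h_i$. Then $h_i\mapsto h_i'$ extends to a
unital $*$-homomorphism of $C^*(1,h_1,\dots,h_r)$.
\end{theorem}

Let $Z=Z_0+\sum_{i\ge1}Z_i$ be a finite sum of Hermitian $d\times d$ matrices,
with $d\ge2$. Suppose that $Z_0$ is deterministic, and that the other $Z_i$ are
independent, centered and of norm at most $R$. Put $\sigma^2=\|\E(Z-Z_0)^2\|$,
and let $v^2$ be the norm of the covariance matrix of the entries of $Z$. Write
the Gaussian matrix with the same mean and covariance as $Z_0+\sum g_iC_i$, with
i.i.d.\ real standard Gaussian variables $g_i$. Let $l_i$ be the creation
operators on the full Fock space $\mathcal F$, so that $l_i^*l_j=\delta_{ij}$.
The free model of $Z$ is
$$Z_{\rm free}=Z_0\otimes1+\sum_iC_i\otimes(l_i+l_i^*).$$
The last statement combines \cite[Theorem 2.6]{BvH} and
\cite[Theorem 2.1]{BBvH}.

\begin{theorem}\label{BvH}
There is a universal constant $C$ such that, for $t\ge0$ and with probability at
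least $1-2de^{-t}$, every eigenvalue of $Z$ lies within
$$C\big(v^{1/2}\sigma^{1/2}(\log d)^{3/4}+vt^{1/2}
+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)$$
of the spectrum of $Z_{\rm free}$.
\end{theorem}

\end{document}
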